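# A short proof of convergence for the constrained inverse curvature flow of curves in space forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwong, Wei, Wheeler and Wheeler proved that the Brendle–Guan–Li inverse curvature flow in a two-dimensional space form takes a strictly convex curve enclosing the origin to a centred geodesic circle, smoothly and exponentially fast. We give a proof whose only PDE tools are short-time existence and the maximum principle. A tangential velocity makes arclength independent of time. The radius of curvature and the support function then solve diffusion equations with no zeroth-order term, and one elementary lemma, applied inductively, shows that all their derivatives decay exponentially. This gives global existence and convergence together. The proof also covers immersed locally convex curves, which need not enclose the origin.

## 1. Introduction

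Let $M$ be the hyperbolic plane, the Euclidean plane or an open hemisphere, with curvature $K=-1,0,1$ respectively. Fix an origin $o\in M$, taken to be the centre in the case of the hemisphere. Let $r$ be the distance from $o$, and let $\phi(r)=\sinh r,\ r,\ \sin r$ respectively. Put

$$\Phi=\int_0^r\phi,\qquad c=\phi'(r)=1-K\Phi>0,\qquad V=\nabla\Phi=\phi\,\partial_r .$$

These are smooth on $M$, and $\nabla V=c\,\mathrm{Id}$. To measure $C^k$ norms of curves, we regard $M$ as the standard hyperboloid, plane or hemisphere in $\mathbb R^3$.

Along a curve with arclength $s$, the unit tangent $\tau$, unit normal $\nu$ and curvature $\kappa$ satisfy $\nabla_s\tau=-\kappa\nu$ and $\nabla_s\nu=\kappa\tau$. A smooth closed immersed curve in $M$ is *locally convex* if $\kappa>0$; this fixes the choice of $\nu$. It is *strictly convex* if it is also embedded. It then bounds a convex domain with outward normal $\nu$.

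We consider smooth families of locally convex curves solving

$$X_t=F\nu,\qquad F=\frac{c}{\kappa}-u,\qquad u=\langle V,\nu\rangle. \tag{1}$$

**Theorem.** *Let $X_0:\mathbb S^1\to M$ be locally convex, with length $L$ and curvature $\kappa_0$.*

1. *There is a unique solution $X:\mathbb S^1\times[0,\infty)\to M$ of (1) with $X(\cdot,0)=X_0$. It satisfies $\min\kappa_0\le\kappa\le\max\kappa_0$.*
2. *There is an immersion $X_\infty$ covering a geodesic circle $\{r=r_\infty\}$ such that, for every $k\ge0$ and some $C_k,\lambda_k>0$,*
$$\|X(\cdot,t)-X_\infty\|_{C^k}\le C_ke^{-\lambda_kt}.$$
3. *If $X_0$ is strictly convex and encloses $o$, then every $X(\cdot,t)$ is strictly convex and star-shaped about $o$. Its radial function $\rho(\cdot,t)$ converges to $r_\infty$ exponentially in every $C^k$, and $r_\infty$ is determined by $2\pi\phi(r_\infty)=L$.*

### Previous results

The flow was introduced for hypersurfaces by Brendle, Guan and Li [3]. For $K=0$ it is the rescaled inverse curvature flow, whose convergence is classical [4, 11]; see also [7]. That case is elementary, since the support function, as a function of the normal angle, solves the heat equation.

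For strictly convex curves enclosing $o$, in all three geometries, the Theorem is the main result of Kwong, Wei, Wheeler and Wheeler [9, Theorem 1.1]. I know of no other proof for $K=\pm1$. After bounding $\kappa$ and $r$ by the maximum principle, their proof uses:

- an auxiliary function, for a gradient estimate;
- Krylov–Safonov estimates and higher regularity theory, for global existence;
- the Heintze–Karcher inequality, its equality case and compactness, to find a subsequential limit circle;
- a separate argument to locate its centre;
- Gagliardo–Nirenberg interpolation, for full convergence;
- linearisation and Wirtinger's inequality, for the exponential rate.

Recent work on related nonlocal flows [10] likewise proceeds through regularity theory, compactness and linearisation.

### What is new

None of the six items above is used here. They are replaced by the three equations (5) and one induction based on the Lemma of Section 2. The argument also proves more than [9, Theorem 1.1]: parts 1 and 2 require neither embeddedness nor that the curve enclose $o$, and the parametrised curves converge.

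The Lemma is an instance of Kruzhkov's method of doubling the space variable [8], developed further by Andrews and Clutterbuck [1]. The planar form of Step 1 is known: inverse curvature flow preserves constant-speed parametrisations [2, Section 2]. The bounds on $\kappa$ and $r$ in Step 3 appear in [9]. All of these are proved below.

### Standard facts used

Besides ordinary differential equations, we use two facts, both also used in [9].

**(A) Short-time existence** ([5, Section 2.5], [6]). Let $G(x,z,p,q)$ be smooth, with $G_q>0$, on an open subset of $\mathbb S^1\times\mathbb R^3$ containing the 2-jet of $f_0\in C^\infty(\mathbb S^1)$. Then $f_t=G(x,f,f_x,f_{xx})$, $f(\cdot,0)=f_0$, has a unique smooth solution for a short time.

**(B) Weak maximum principle.** If $f$ is smooth, periodic in $s$, and $f_t\le af_{ss}+bf_s$ with $a\ge0$, then $f\le\max f(\cdot,0)$. (Consider a maximum of $f-\varepsilon t$.)

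## 2. A decay lemma

Fix $0<T\le\infty$. We say that a function of $(s,t)$, $0\le t<T$, *decays* if its absolute value is at most $Ce^{-\lambda t}$ for some constants $C,\lambda>0$. For $T<\infty$ this just means that it is bounded.

**Lemma.** *Let $f$ be smooth on $\mathbb R\times[0,T)$ and $L$-periodic in $s$. Suppose that*

$$|f_t-af_{ss}|\le B\,|f_s|+Be^{-\mu t},\qquad a=a(s,t)\ge a_0,$$

*where $a_0,B,\mu$ are positive constants. Then $f_s$ decays.*

*Proof.* Put

$$N=\frac{B+1}{a_0},\qquad \psi(z)=1-e^{-Nz},\qquad m=\psi'(L),\qquad\lambda=\min(\mu,m).$$

Then $\psi''=-N\psi'$, and $\psi'\ge m$ on $[0,L]$. Choose $A$ with $Am>2B$ and $Am\ge\max|f_s(\cdot,0)|$. We claim that

$$Z(x,y,t):=f(y,t)-f(x,t)-Ae^{-\lambda t}\psi(|y-x|)\le0 .$$

Dividing by $|y-x|$ and letting $y\to x$ from either side then gives $|f_s|\le ANe^{-\lambda t}$.

Suppose $Z$ is positive somewhere on $\mathbb R^2\times[0,t_1]$, with $t_1<T$. Since $f$ is periodic and $\psi$ is increasing, $Z$ attains its maximum over this set at a point with $|y-x|\le L$. There $x\ne y$. Also $t>0$, because

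$$f(y,0)-f(x,0)\le Am|y-x|\le A\psi(|y-x|).$$

Let $p=Ae^{-\lambda t}\psi'(|y-x|)\ge Ame^{-\lambda t}$. The conditions $Z_x=Z_y=0$ and $Z_{xx},Z_{yy}\le0$ give

$$|f_s(x,t)|=|f_s(y,t)|=p,\qquad f_{ss}(y,t)\le-Np,\qquad f_{ss}(x,t)\ge Np .$$

By the hypothesis, both $f_t(y,t)$ and $-f_t(x,t)$ are therefore at most

$$-a_0Np+Bp+Be^{-\mu t}=-p+Be^{-\mu t}\le(B-Am)e^{-\lambda t}.$$

As $\psi\le1$ and $\lambda\le m$, we obtain

$$0\le Z_t\le\big(2B-2Am+\lambda A\big)e^{-\lambda t}\le(2B-Am)e^{-\lambda t}<0,$$

a contradiction. ∎

## 3. Proof of the Theorem

On any locally convex curve put

$$w=1/\kappa,\qquad v=\langle V,\tau\rangle,$$

so that $V=u\nu+v\tau$. From $\nabla V=c\,\mathrm{Id}$ and the Frenet equations,

$$\Phi_s=v,\qquad c_s=-Kv,\qquad u_s=\kappa v,\qquad v_s=c-\kappa u. \tag{2}$$

In particular,

$$v=wu_s,\qquad F=cw-u=wv_s. \tag{3}$$

### Step 0. Short-time existence

Take normal coordinates $(x,z)$ along $X_0$, in which the metric is $J^2dx^2+dz^2$. Write nearby curves as graphs $z=f(x,t)$, and put $\ell=(J^2+f_x^2)^{1/2}$. The normal velocity is $Jf_t/\ell$, and the curvature is $-Jf_{xx}/\ell^3$ plus a function of $(x,f,f_x)$. So prescribing the normal velocity $F$ is an equation of type (A), with $G_q=c/(\kappa\ell)^2>0$.

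The tangential velocity can then be prescribed by a unique reparametrisation that is the identity at $t=0$. It is found by solving an ODE on the compact circle, so it exists as long as the curves do. Hence (1) has a unique maximal solution, on an interval $[0,T)$. Up to reparametrisation, this is also the maximal solution of

$$Y_t=F\nu-v\tau=cw\,\nu-V,\qquad Y(\cdot,0)=X_0. \tag{4}$$

We work with $Y$ until Step 6.

### Step 1. Arclength does not depend on time

Put $g=(cw)_s$. Differentiating (4) along the curve gives

$$\nabla_sY_t=g\nu+cw\kappa\,\tau-c\,\tau=g\nu .$$

This is normal, so $\partial_t|Y_x|^2=2\langle\nabla_xY_t,Y_x\rangle=0$. We may therefore use one arclength parameter $s\in\mathbb R/L\mathbb Z$ for all times. Then $\partial_s$ and $\partial_t$ commute, and

$$\nabla_t\tau=g\nu,\qquad\nabla_t\nu=-g\tau .$$

### Step 2. Three evolution equations

With $a=cw^2$ and $b=c_sw^2=-Kvw^2$, we claim that

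$$w_t=aw_{ss}+2bw_s,\qquad u_t=au_{ss}-bu_s,\qquad \Phi_t=a\Phi_{ss}-F^2-v^2. \tag{5}$$

Since $M$ has constant curvature $K$,

$$\nabla_t\nabla_s\tau-\nabla_s\nabla_t\tau=K\big(Y_t-\langle Y_t,\tau\rangle\tau\big)=KF\nu .$$

The normal component reads $-\kappa_t-g_s=KF$. By (2) and (3), $KF=Kwv_s=-wc_{ss}$. Hence

$$w_t=-w^2\kappa_t=w^2\big((cw)_{ss}-wc_{ss}\big)=cw^2w_{ss}+2c_sw^2w_s .$$

Next, using (3),

$$u_t=\langle cY_t,\nu\rangle+\langle V,\nabla_t\nu\rangle=cF-gv=cw(wu_s)_s-(cw)_s\,wu_s=cw^2u_{ss}-c_sw^2u_s .$$

Finally, $u=cw-F$ and $F=w\Phi_{ss}$, so

$$\Phi_t=\langle V,Y_t\rangle=uF-v^2=cw^2\Phi_{ss}-F^2-v^2 .$$

### Step 3. Bounds

Let $u_0=u(\cdot,0)$ and $R=\max r(X_0)$. Applying (B) to $\pm w$, $-u$ and $\Phi$ gives

$$\min\kappa_0\le\kappa\le\max\kappa_0,\qquad u\ge\min u_0,\qquad r\le R. \tag{6}$$

Thus the curves stay in a compact subset of $M$. It follows that $u$ and $v$ are bounded, and that $c$, $w$ and $a$ lie between positive constants.

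### Step 4. All derivatives of $w$ and $u$ decay

Let $k\ge0$, and suppose that $\partial_s^jw$ and $\partial_s^ju$ decay for $1\le j\le k$. For $k=0$ this assumes nothing.

By Step 3 and this hypothesis, $w$ and $\kappa$ are bounded in $C^k$, uniformly in $t$. Differentiating (2) repeatedly shows the same for $c,u,v$, and hence for $a$ and $b$.

Let $h$ be $w$ or $u$, and put $f=\partial_s^kh$. Differentiating the equation for $h$ in (5) $k$ times gives

$$f_t-af_{ss}=\beta_{k+1}f_s+\sum_{j=1}^{k}\beta_j\,\partial_s^jh .$$

Each $\beta_j$ is a fixed linear combination of derivatives of $a$ and $b$ of order at most $k$, so it is bounded. There is no term with $j=0$, because the equation for $h$ has no zeroth-order term. The sum therefore decays, and the Lemma shows that $f_s=\partial_s^{k+1}h$ decays. This completes the induction.

Call a function *smoothly bounded* if it and each of its spatial derivatives are bounded. Say that it *decays smoothly* if it and each of its spatial derivatives decay. We have shown that $w,\kappa,c,u,v$ are smoothly bounded and that $u_s$ decays smoothly. By (3),

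$$v\ \text{ and }\ F\ \text{ decay smoothly.} \tag{7}$$

### Step 5. Global existence and convergence

As vectors in $\mathbb R^3$, $Y,\tau,\nu$ are bounded, since $r\le R$. They satisfy

$$Y_s=\tau,\qquad\tau_s=-\kappa\nu-KY,\qquad\nu_s=\kappa\tau,$$

so they are smoothly bounded. By (7), the velocity $Y_t=F\nu-v\tau$ decays smoothly. Integrating in time, $Y(\cdot,t)$ converges in every $C^k$ as $t\to T$ to a smooth map $Y_T$, and $Y-Y_T$ decays smoothly. The limit has unit speed and satisfies (6), so it is a locally convex curve in $M$.

Suppose $T<\infty$. By Step 0 we can restart (4) from $Y_T$. The two solutions join smoothly, because (4) expresses all time derivatives through spatial ones. This contradicts maximality. So $T=\infty$, which with (6) proves part 1.

By (7), $\Phi_s=v=0$ on $Y_\infty$. Thus $r$ is a constant $r_\infty$ on $Y_\infty$. Since $Y_\infty$ is a closed unit-speed curve, $r_\infty>0$ and $Y_\infty$ covers the circle $\{r=r_\infty\}$.

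It remains to express this convergence in the two parametrisations used in the Theorem.

### Step 6. The normal parametrisation

The solution of (1) is $X(x,t)=Y(\sigma(x,t),t)$, where $\sigma(\cdot,0)$ is the arclength function of $X_0$ and

$$\sigma_t=v(\sigma,t),\qquad\text{so that}\qquad(\log\sigma_x)_t=v_s(\sigma,t).$$

By (7), $\log\sigma_x$ is bounded. If it is bounded in $C^k$, the chain rule shows that $v_s(\sigma,t)$ decays in $C^{k+1}$, and so $\log\sigma_x$ is bounded in $C^{k+1}$. Hence $\log\sigma_x$ is smoothly bounded, and $X_t=(F\nu)(\sigma,t)$ decays smoothly.

Therefore $X$ converges exponentially in every $C^k$ to a map $X_\infty$ into $\{r=r_\infty\}$. This map is an immersion, because $|X_x|=\sigma_x$ has a positive lower bound. This proves part 2.

### Step 7. The radial parametrisation

Suppose that $X_0$ is strictly convex and encloses $o$. No tangent geodesic of $X_0$ passes through $o$, so $u_0$ never vanishes. It is positive at a point farthest from $o$, hence everywhere. By (6), at all times

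$$\phi(r)=\sqrt{u^2+v^2}\ge u\ge\min u_0>0 .$$

So the curves avoid $o$, and the suitably oriented polar angle satisfies $\theta_s=u/\phi^2>0$. The degree of $\theta(\cdot,t)$ is $1$ at $t=0$, and by continuity it is $1$ for all $t\le\infty$. Thus $\theta(\cdot,t)$ is a diffeomorphism of circles, and each curve is a radial graph $r=\rho(\theta,t)$. In particular it is star-shaped and embedded, hence strictly convex. The limit circle is covered once, so $2\pi\phi(r_\infty)=L$.

By Step 5, $\rho-r_\infty$ decays. Since $r_s=v/\phi$, for $k\ge1$ we have

$$\partial_\theta^k\rho=\Big(\frac{\phi^2}{u}\,\partial_s\Big)^{k-1}\Big(\frac{\phi}{u}\,v\Big).$$

This decays, because $\phi$ and $1/u$ are smoothly bounded and $v$ decays smoothly. This proves part 3. ∎

## References

[1] B. Andrews and J. Clutterbuck, *Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable*, J. Differential Equations 246 (2009), 4268–4283; arXiv:1306.1278.

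[2] P. Bolle, M. Mazzucchelli and A. Venturelli, *On potentials whose level sets are orbits*, arXiv:2403.19281.

[3] S. Brendle, P. Guan and J. Li, *An inverse curvature type hypersurface flow in space forms*, preprint.

[4] C. Gerhardt, *Flow of nonconvex hypersurfaces into spheres*, J. Differential Geom. 32 (1990), 299–314.

[5] C. Gerhardt, *Curvature Problems*, Series in Geometry and Topology 39, International Press, 2006.

[6] H. Huang, *The Cauchy problem for fully nonlinear parabolic systems on manifolds*, arXiv:1506.05030.

[7] H. Kröner, *A note on expansion of convex plane curves via inverse curvature flow*, NoDEA Nonlinear Differential Equations Appl. 26 (2019).

[8] S. N. Kruzhkov, *Nonlinear parabolic equations with two independent variables*, Trudy Moskov. Mat. Obšč. 16 (1967), 329–346.

[9] K.-K. Kwong, Y. Wei, G. Wheeler and V.-M. Wheeler, *On an inverse curvature flow in two-dimensional space forms*, Math. Ann. 384 (2022); arXiv:2103.04338.

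[10] Z. Liu and G. Wei, *On length-preserving and area-preserving inverse curvature flows in the hyperbolic plane*, arXiv:2604.11443.

[11] J. Urbas, *On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures*, Math. Z. 205 (1990), 355–372.
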